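\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Ot}{\tilde O}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\title{Voronoi diagrams on planar graphs,\\ without bisectors or holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gawrychowski, Kaplan, Mozes, Sharir and Weimann on Voronoi diagrams in planar graphs: after $\Ot(rb^2)$ preprocessing of a directed planar graph with $r$ vertices and $b$ sites, any additively weighted Voronoi diagram of $k$ of the sites, and the farthest vertex in each cell, can be computed deterministically in $\Ot(k)$ time. This theorem yields their $\Ot(n^{5/3})$-time diameter algorithm.

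Our construction performs binary searches in static shortest-path trees and their cotrees. It never computes a bisector or stitches two diagrams together. The original theorem requires the sites to lie on a constant number of faces. Our proof does not use this hypothesis, so the sites may be arbitrary vertices.
\end{abstract}

\section{Introduction}

Under the strong exponential time hypothesis, the diameter of a sparse $n$-vertex graph cannot be computed in $O(n^{2-\varepsilon})$ time~\cite{RV}. Planar graphs escape this barrier, even with directed arcs and real lengths. Cabello~\cite{Cabello} gave an algorithm with expected running time $\Ot(n^{11/6})$.\footnote{We write $\Ot$ to suppress factors polylogarithmic in the size of the graph.} Gawrychowski, Kaplan, Mozes, Sharir and Weimann~\cite{GKMSW} achieved $\Ot(n^{5/3})$ deterministically, and Zheng and Prigan~\cite{ZP} recently reached $\Ot(n^{3/2})$. All three algorithms rest on Voronoi diagrams.

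\hd{Voronoi diagrams on planar graphs.}
Let some vertices of a planar graph $P$ be designated as \emph{sites}, and give each site $u$ a real weight $\omega(u)$. The \emph{additively weighted Voronoi diagram} assigns each vertex $x$ to the site $u$ that minimizes $\omega(u)+d(u,x)$. The vertices assigned to $u$ form its \emph{cell} $\Vor(u)$, and the edges with exactly one end in the cell form its \emph{boundary}. The task is to preprocess $P$ so that, whatever the weights, the diagram can be built in time nearly linear in the number of sites, which may be far below the size of $P$.

\hd{Previous approaches.}
The main theorem of~\cite{GKMSW} does this for sites on $O(1)$ faces, called holes. Its proof has four parts. All bisectors (diagrams of two sites) are stored in persistent search trees. The points where three cells meet are found by searching a weakly bitonic sequence along a bisector. Diagrams are merged, by separate procedures for one, two, three and many holes. Finally, farthest vertices are found by analyzing how a dual spanning tree enters and leaves a cell.

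For sites on a single face there is now a more efficient route. Mozes and Prigan~\cite{MP} give a simple search for the diagram of three sites. Boneh, Golan, Mozes, Prigan and Weimann~\cite{BGMPW} reduce many sites to three by adapting the merge of~\cite{GKMSW}. Zheng and Prigan~\cite{ZP} add farthest-vertex queries. These constructions do not cover several holes, whose sites compete for the same vertices. We know of no proof of the full theorem other than the original one.

\hd{Our result.}
We prove the theorem by one argument that ignores where the sites lie.

\begin{theorem}\label{thm:main}
Let $P$ be a directed planar graph with $r$ vertices, real arc lengths and no negative cycle, and let $S$ be any set of $b$ vertices. After $\Ot(rb^2)$ preprocessing time, given a nonempty $S'\subseteq S$ and weights $\omega\colon S'\to\mathbb R$, one can build a representation of the Voronoi diagram of $S'$ in $\Ot(|S'|)$ time. For any $u\in S'$, the representation
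\begin{enumerate}[(i)]
\item reports the boundary of $\Vor(u)$ in $\Ot(1)$ time per edge, and
\item returns the largest distance from $u$ to a vertex of $\Vor(u)$ in $O(1)$ time.
\end{enumerate}
It also finds the cell containing a given vertex in $O(\log^2 r)$ time. All the algorithms are deterministic.
\end{theorem}

This contains \cite[Theorem~1.1]{GKMSW}, where $S$ must lie on $O(1)$ faces and (ii) is allowed time nearly linear in the complexity of the cell.

\subsection{The diameter algorithm}

We recall from~\cite{Cabello,GKMSW} how the diameter bound follows. Assume that the input graph $G$ is strongly connected, since otherwise the diameter is infinite. In $O(n\log n)$ time, divide its edges into $O(n/r)$ pieces, each with $O(r)$ vertices, of which $O(\sqrt r)$ are shared with other pieces~\cite{Fred}. Compute the distances from all vertices to all shared vertices, in $\Ot(n^2/\sqrt r)$ time. Preprocess every piece by Theorem~\ref{thm:main}, with its shared vertices as sites, in $\Ot(nr)$ total time.

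For every vertex $x$ and piece $P$, build the diagram with weights $\omega(u)=d_G(x,u)$. This takes $\Ot(n^2/\sqrt r)$ time in all. If $x\notin P$, then $d_G(x,y)=\omega(u)+d_P(u,y)$ for all $y\in\Vor(u)$, so (ii) gives the largest distance from $x$ into $P$. If $x\in P$, then $d_G(x,y)$ is the smaller of that value and $d_P(x,y)$, and we compute it for all $y\in P$ in $\Ot(r)$ time. There are $O(n)$ pairs of the second kind. With $r=n^{2/3}$ we obtain all eccentricities in $\Ot(n^{5/3})$ time.

\subsection{A high-level description of the construction}

An \emph{oracle} for a set of sites tells us which cell contains a given vertex. Oracles are much easier to merge than diagrams: ask both, and keep the better answer. Doing so doubles the query time, and our work goes into bringing it back down.

\hd{From an oracle to a diagram.}
Walk around the shortest-path tree of a site $u$. We cut this walk into \emph{sectors}, so that within a sector all arcs leaving $\Vor(u)$ enter the same cell (Section~\ref{sec:sectors}). For $k$ sites, $O(k)$ sectors suffice, and binary search finds them with $\Ot(k)$ oracle calls (Section~\ref{sec:compute}).

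\hd{From diagrams to a fast oracle.}
Delete a constant fraction of the sites, chosen to have few sectors and nonadjacent cells, and repeat. One sector lookup per level then locates a vertex. So any oracle can be replaced by one with query time $O(\log^2r)$, and divide and conquer completes the construction (Section~\ref{sec:diagram}).

\hd{Queries.}
Within a sector, $u$ competes with a single other site. This turns (i) and (ii) into orthogonal range queries (Section~\ref{sec:queries}).

\subsection{Discussion of the relation to earlier work}

Several ingredients are borrowed. The order of the arcs around a shortest-path tree is used in~\cite{GKMSW}. Zheng and Prigan~\cite{ZP} observe, for sites on one face, that this order splits into intervals in which a single comparison decides membership in the cell, and they apply range searching to the intervals. Lemma~\ref{lem:rival} is their observation, and Section~\ref{sec:queries} is a plain version of their method, which the $\Ot(rb^2)$ budget permits. Mozes and Prigan~\cite{MP} search a cotree path for the place where it leaves a cell; Lemma~\ref{lem:probe} uses a search of this kind. The hierarchy in Section~\ref{sec:diagram} follows Kirkpatrick~\cite{Kirk} and Dobkin and Kirkpatrick~\cite{DK}. Point location for sites on a face was developed, by other means, in~\cite{CDW,GMWW}. Recovering a Euclidean Voronoi diagram from nearest-neighbor queries is studied in~\cite{DEG}.

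What we believe to be new is the recursion on oracles in this setting, and the search of Section~\ref{sec:compute}, which joins the cells into one spanning tree and so treats all positions of the sites alike. They replace the bisectors, the three-site search and all the merging procedures. We also need no dynamic or persistent trees, and no uniqueness of shortest paths. We do not match the smaller preprocessing times of~\cite{MP,ZP} for a single face, or the diameter bound of~\cite{ZP}.

\section{Preliminaries}\label{sec:prelim}

\hd{Tools.}
We use two published algorithms. Shortest paths from one source, in an $N$-vertex planar digraph with real lengths and no negative cycle, can be computed in $O(N\log^3N)$ time~\cite{FR}. A \emph{range tree} on $N$ weighted points in fixed dimension is built in $\Ot(N)$ time. Given an axis-parallel box, it tests emptiness and finds a heaviest point in $\Ot(1)$ time, and lists the points in $\Ot(1)$ further time each~\cite{Bentley,BCKO}.

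Suppose we have random access to a sequence of length $O(r)$ whose first element has some property and whose last element does not. Then $O(\log r)$ tests find an element that has the property and whose successor does not. We call this \emph{bisection}. It does not require the property to be monotone.

\hd{Assumptions.}
We may assume that $r\ge3$ and that the underlying undirected graph of $P$ is simple.\footnote{Drop loops and keep the shortest of parallel arcs. In (i), list the discarded copies with the edge that was kept.} Add edges until it is a plane triangulation, and let each edge carry two opposite arcs $e$ and $\rev(e)$. New arcs get a symbolic length $M$ that exceeds every real number. Finite distances do not change. A vertex that no site can reach was infinitely far from all of them, and $M$ merely breaks this tie. From now on $P$ denotes the triangulation, and the edges of the input are called \emph{original}.

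\hd{Tours.}
Let $f(e)$ be the face to the left of an arc $e$, and let $e^+$ be the next arc around that face. Thus each face has three arcs, each arc belongs to one face, and the tail of $e^+$ is the head of $e$.

Let $T$ be a spanning tree of $P$, and write $e\in T$ if the edge of $e$ is in $T$. We use two textbook facts~\cite{KM}. First, the duals $e^*$ of the edges outside $T$ form a spanning tree $T^*$ of the dual graph, the \emph{cotree}. Second, the rule
\[
\text{the successor of $e$ is }\begin{cases} e^+ & \text{if } e\in T,\\ \rev(e)^+ & \text{if } e\notin T\end{cases}
\]
arranges all arcs of $P$ in a single cycle, which we call the \emph{tour} of $T$. It is the walk around $T$, with $e$ standing for the corner of $f(e)$ at the tail of $e$. We write $(e,e']$ for the interval of a tour that starts just after $e$ and ends at $e'$.

\begin{lemma}\label{lem:tour}
In the tour of $T$:
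\begin{enumerate}[(a)]
\item If $e\in T$, then $(e,\rev(e)]$ consists of the arcs whose tails lie in the component of $T-e$ that contains the head of $e$.
\item If $e\notin T$, then $(e,\rev(e)]$ consists of the arcs whose faces lie in the component of $T^*-e^*$ that contains $f(\rev(e))$.
\item Two arcs of one face never alternate with two arcs of another face.
\end{enumerate}
\end{lemma}
\begin{proof}
A step from an arc in $T$ keeps the face and moves the tail along that arc. A step from an arc outside $T$ keeps the tail and moves the face across that arc. Hence the tail in (a), and the face in (b), change component exactly at the steps from $e$ and from $\rev(e)$. For (c), apply (b) to a cotree edge that separates the two faces.
\end{proof}

For each $u\in S$ we precompute the distances $d(u,\cdot)$, a shortest-path tree $T_u$,\footnote{For this computation, $M$ can be any real number above twice the sum of the absolute input lengths.} its cotree $T_u^*$, and its tour as an array, with the position $\pos_u(e)$ of every arc. We root both trees and store depths and $2^j$-th ancestors. This gives the $i$-th node on any path of $T_u$ or $T_u^*$ in $O(\log r)$ time. The total cost is $\Ot(rb)$.

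\hd{Voronoi cells.}
Fix a linear order on $S$, and fix the query weights $\omega$. A site $v$ \emph{beats} a site $u$ at a vertex $x$ if $(\omega(v)+d(v,x),\,v)$ is lexicographically smaller than $(\omega(u)+d(u,x),\,u)$. For a nonempty $A\subseteq S'$, the \emph{owner} $\own_A(x)$ is the site of $A$ that beats all the others at $x$, and $\Vor_A(u)$ is the set of vertices owned by $u$. We drop the subscript when $A$ is clear. An \emph{oracle} for $A$ is a procedure that evaluates $\own_A$.

\begin{lemma}\label{lem:star}
If $v$ beats $u$ at $y$, then $v$ beats $u$ at every descendant $x$ of $y$ in $T_u$. Hence $\Vor(u)$ is either empty or spans a subtree of $T_u$ that contains $u$.
\end{lemma}
\begin{proof}
We have $d(u,x)=d(u,y)+d(y,x)$ and $d(v,x)\le d(v,y)+d(y,x)$.
\end{proof}

Call $u$ \emph{live} if its cell is nonempty, that is, if $\own(u)=u$. An oracle finds the live sites of $A$ in $|A|$ calls, and deleting the other sites changes no owner.

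\section{The sector structure of Voronoi cells}\label{sec:sectors}

Let all sites of $A$ be live. An \emph{exit} of $u\in A$ is an arc whose tail is in $\Vor(u)$ and whose head is not. A \emph{sector list} of $u$ is a partition of the tour of $T_u$ into intervals, called \emph{sectors}, each with an associated site $v\in A$, called its \emph{rival}, such that
\begin{itemize}
\item the first arc of the sector has its tail in $\Vor(u)$, and
\item every exit of $u$ in the sector has its head in $\Vor(v)$.
\end{itemize}
A sector without exits may have $u$ itself as its rival. We store only the first position and the rival of each sector.

\begin{lemma}\label{lem:rival}
Let $x$ be the tail of an arc $e$ in a sector of $u$ with rival $v$. If $x\notin\Vor(u)$, then the first vertex outside $\Vor(u)$ on the $u$-to-$x$ path in $T_u$ belongs to $\Vor(v)$. Consequently, $x\in\Vor(u)$ if and only if $v$ does not beat $u$ at $x$.
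\end{lemma}
\begin{proof}
Suppose $x\notin\Vor(u)$, and let $g$ be the exit on the path. By Lemmas~\ref{lem:tour}(a) and~\ref{lem:star}, the interval $(g,\rev(g)]$ contains $e$ and has no tail in $\Vor(u)$. No sector starts in it, so $g$ and $e$ share a sector, and the head of $g$ is in $\Vor(v)$. Thus $v$ beats $u$ at the head of $g$, and by Lemma~\ref{lem:star} also at $x$. If instead $x\in\Vor(u)$, then no site beats $u$ at $x$.
\end{proof}

\section{Computing sectors}\label{sec:compute}

This section proves the following theorem.

\begin{theorem}\label{thm:sectors}
Given an oracle for a set $A$ of $k$ live sites, one can compute sector lists for all of them, with fewer than $8k$ sectors in total, using $\Ot(k)$ time and oracle calls.
\end{theorem}

For $k=1$ a single sector suffices, so let $k\ge2$. We would like to find the sectors of $u$ by bisecting its tour. There are two obstacles. The exits into a given cell need not be consecutive, and the arc that we probe need not be an exit. Lemma~\ref{lem:runs} removes the first obstacle and Lemma~\ref{lem:probe} the second.

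\subsection{Wedges}

We first connect the cells. Fix $s\in A$ and set $R=\{s\}$. While some site $w$ is outside $R$, bisect the $s$-to-$w$ path in $T_s$ to find an edge $xy$ with $\own(x)\in R$ and $\own(y)\notin R$. Call this edge a \emph{link}, and add $\own(y)$ to $R$. The $k-1$ links and the $k$ subtrees of Lemma~\ref{lem:star} form a spanning tree $T$ of $P$. We store only the links.

Cut the tour of $T$ after each of the $2k-2$ link arcs, and call the resulting intervals \emph{wedges}. The tail moves to another cell only along a link, so all tails in a wedge lie in one cell $\Vor(u)$. We say that $u$ \emph{owns} the wedge. For a wedge $W$ owned by $u$, let $\overline W$ be the interval of the precomputed tour of $T_u$ from the first arc of $W$ to the last arc of $W$.

\begin{lemma}\label{lem:wedge}
The sequence $W$ is obtained from $\overline W$ by deleting the arcs with tails outside $\Vor(u)$.
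\end{lemma}
\begin{proof}
Let $e$ be an arc of $W$ other than the last, so $e$ is not a link. If $e$ is in both or neither of $T$ and $T_u$, it has the same successor in both tours. Otherwise $e\in T_u\setminus T$, and $e$ leads from a vertex of $\Vor(u)$ to a child outside $\Vor(u)$. The tour of $T_u$ then runs through $(e,\rev(e)]$, where no tail is in $\Vor(u)$. It resumes at $\rev(e)^+$, which is the successor of $e$ in the tour of $T$.
\end{proof}

We name each wedge by its last arc. To find the wedge of an arc $e$, ask for the owner $u$ of its tail, and take the first link arc with tail in $\Vor(u)$ at or after $e$ in the tour of $T_u$. Once the link arcs leaving each cell are sorted, this costs one oracle call and one binary search. The first arcs of the wedges are the arcs $g^+$ for link arcs $g$, so we also know all the intervals $\overline W$.

An arc $e$ of $W$ is \emph{mixed} if $f(e)$ has an arc outside $W$. Its \emph{label} is then the wedge of $e^+$ if $e^+\notin W$, and the wedge of $e^{++}$ otherwise. If $e$ is an exit, then $e$ and $e^+$ have their tails in different cells. So both are mixed, and
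\begin{equation}\label{eq:exit}
\text{the label of an exit has the same owner as the head of the exit.}
\end{equation}
Since link arcs are exits, the first and last arcs of every wedge are mixed. A \emph{run} is a nonempty set consisting of all mixed arcs of one wedge that have one given label.

\begin{lemma}\label{lem:runs}
Each run is consecutive among the mixed arcs of its wedge. There are fewer than $8k$ runs.
\end{lemma}
\begin{proof}
Let $e_1,e_2,e_3$ be mixed arcs of $W$, in this order, where $e_1$ and $e_3$ have label $B$. Two mixed arcs of $W$ on the same face have the same label, so assume that $f(e_2)$ differs from $f(e_1)$ and $f(e_3)$. Let $g_i\notin W$ be the arc of $f(e_i)$ that determines the label of $e_i$. Starting from $e_2$, the tour of $T$ meets $e_3,g_2,e_1$ in this order. By Lemma~\ref{lem:tour}(c), it therefore meets $g_3,g_2,g_1$ in this order. The interval $B$ contains $g_3$ and $g_1$ but not $e_2$, so it contains $g_2$. Hence $e_2$ has label $B$.

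Now place the $2k-2$ wedges on a circle in tour order, and join two of them by a chord if some face has an arc in each. Two chords with four distinct ends come from different faces, so by Lemma~\ref{lem:tour}(c) they do not cross. The chords thus form a simple outerplanar graph, which has fewer than $4k$ edges. Each chord accounts for at most two runs.
\end{proof}

\subsection{Searching a wedge}

\begin{lemma}\label{lem:probe}
Given a wedge $W$ and an arc $p\in\overline W$, one can find the last mixed arc of $W$ at or before $p$ in $\overline W$, using $\Ot(1)$ time and oracle calls.
\end{lemma}
\begin{proof}
Let $u$ own $W$, and let $x$ be the tail of $p$. Suppose first that $x\notin\Vor(u)$. Bisect the $u$-to-$x$ path in $T_u$ to find the exit $e$ on it. The interval $(e,\rev(e)]$ of the tour of $T_u$ contains $p$ and has no tail in $\Vor(u)$, so $\overline W$ does not start in it. By Lemma~\ref{lem:wedge}, $e$ is the last arc of $W$ before $p$. Being an exit, it is mixed, and we return it.

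Otherwise $p\in W$, and we return $p$ if it is mixed. Suppose it is not. Call a face \emph{inner} if all three of its arcs are in $W$, and let $z$ be the last arc of $W$. Then $f(p)$ is inner and $f(z)$ is not. Bisect the path from $f(p)$ to $f(z)$ in $T_u^*$ to find a step from an inner face to a face that is not inner. This step goes from $f(\rev(e))$ to $f(e)$ for some arc $e\notin T_u$. We claim that $e$ is the answer.

Both ends of $e$ lie on an inner face, hence in $\Vor(u)$. So $e$ is not a link and $e\notin T$. Its successor $\rev(e)^+$ belongs to the inner face, hence to $W$. It follows that $e\in W$ and $e\ne z$. Since $f(e)$ is not inner, $e$ is mixed.

By Lemma~\ref{lem:tour}(b), the interval $(e,\rev(e)]$ of the tour of $T_u$ contains $p$ but not $z$. It therefore lies within $\overline W$, after $e$. By Lemma~\ref{lem:wedge}, the arcs of $W$ in it form the interval $(e,\rev(e)]$ of the tour of $T$. By Lemma~\ref{lem:tour}(b) again, now applied to $T$, this part of $W$ consists of whole faces. So none of its arcs is mixed, which proves the claim.
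\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}]
For each wedge $W$, give every $p\in\overline W$ the label of the arc returned by Lemma~\ref{lem:probe}. By Lemma~\ref{lem:runs}, each label occupies an interval of $\overline W$, which starts at the first arc of the corresponding run. Find these intervals from left to right, by bisecting between the start of the current one and the end of $\overline W$. Over all wedges, this takes $O(k\log r)$ applications of Lemma~\ref{lem:probe}.

For each run in a wedge owned by $u$, start a sector of $u$ at the first arc of the run, and let its rival be the owner of the run's label. Each sector extends to the start of the next one, and its first tail is in $\Vor(u)$. Consider an exit $e$ of $u$, and let $a$ be the first arc of its run. By Lemmas~\ref{lem:wedge} and~\ref{lem:runs}, no other sector starts between $a$ and $e$ in the tour of $T_u$. So $e$ is in the sector that starts at $a$, and by~\eqref{eq:exit} the rival of this sector owns the head of $e$.
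\end{proof}

\section{Computing the Voronoi diagram}\label{sec:diagram}

It remains to supply the oracle. Two distinct sites are \emph{adjacent} if an edge joins their cells. In that case each is the rival of some sector of the other.

\begin{lemma}\label{lem:delete}
Let $A$ be a set of live sites, and let $I\subsetneq A$ contain no two adjacent sites. For a vertex $x$, put $u=\own_{A\setminus I}(x)$ and $v=\own_A(x)$. If $v\ne u$, then the $u$-to-$x$ path in $T_u$ passes from $\Vor_A(u)$ directly into $\Vor_A(v)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:star}, the path lies in $\Vor_{A\setminus I}(u)$. So with respect to $A$, each of its vertices is owned by $u$ or by a site of $I$, and those owned by $u$ form a nonempty prefix. The remaining vertices, $x$ among them, all have the same owner, because no two sites of $I$ are adjacent.
\end{proof}

A \emph{locator} for $A$ is a data structure that evaluates $\own_A$ in $O(\log^2r)$ time, using only its own tables and the preprocessing of Section~\ref{sec:prelim}.

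\begin{lemma}\label{lem:locator}
Given any oracle for $A$, one can build a locator for $A$ using $\Ot(|A|)$ time and oracle calls.
\end{lemma}
\begin{proof}
Let $A_0$ be the set of live sites of $A$. We construct sets $A_0\supset A_1\supset\cdots$ of live sites, each with an oracle, until a single site remains.

Suppose $k=|A_i|\ge2$. Compute sector lists for $A_i$ by Theorem~\ref{thm:sectors}. More than $k/2$ sites have at most $15$ sectors; call them candidates. Repeatedly move a candidate into a set $I_i$ and discard its rivals from the candidates, until none is left. Then $|I_i|\ge k/32$, and no two sites of $I_i$ are adjacent. Since $P$ is connected, $I_i\ne A_i$. Put $A_{i+1}=A_i\setminus I_i$. These sites remain live, because their cells only grow.

For a vertex $x$, each of $v=\own_{A_i}(x)$ and $u=\own_{A_{i+1}}(x)$ can be found from the other.
\begin{itemize}
\item \emph{From $v$ to $u$, in $O(1)$ time.} If $v\notin I_i$, then $u=v$. Otherwise $u$ is adjacent to $v$ by Lemma~\ref{lem:delete}. So $u$ is the best at $x$ among the at most $15$ rivals of $v$ that lie in $A_{i+1}$.
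\item \emph{From $u$ to $v$, in $O(\log r)$ time.} Take any arc with tail $x$, and find by binary search its sector in the list of $u$ for $A_i$. By Lemmas~\ref{lem:delete} and~\ref{lem:rival}, either $v=u$ or $v$ is the rival of that sector. Choose the better of the two at $x$.
\end{itemize}
There are $O(\log r)$ levels. By the first rule, an oracle call for any $A_i$ costs one call to the given oracle and $O(\log r)$ time. Since $\sum_i|A_i|=O(|A|)$, the construction meets the stated bound. The locator consists of the sector lists of all levels. It starts from the single site of the last level and applies the second rule $O(\log r)$ times.
\end{proof}

\hd{The divide-and-conquer step.}
A locator for one site is trivial. For a larger set $A$, split $A$ arbitrarily into two halves and recursively build a locator for each. The better of their two answers is an oracle for $A$ with query time $O(\log^2 r)$. Lemma~\ref{lem:locator} turns it into a locator for $A$ in $\Ot(|A|)$ time. The new locator does not call the old ones, so the query time does not grow with the depth of the recursion.

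We thus obtain a locator for $S'$ in $\Ot(|S'|)$ time, and by Theorem~\ref{thm:sectors} also sector lists for its live sites, with $O(|S'|)$ sectors in all. These are our representation of the diagram.

\section{Preprocessing for max and boundary queries}\label{sec:queries}

For $u,v\in S$, let $\delta_{uv}(x)=d(u,x)-d(v,x)$. Then $v$ beats $u$ at $x$ exactly when $\delta_{uv}(x)$ lies in a half-line that starts at $\omega(v)-\omega(u)$. The half-line is closed if $v<u$ and open otherwise.

\hd{Preprocessing.}
For each vertex $x$, fix an arc $e_x$ with tail $x$. For each ordered pair $(u,v)\in S^2$ we build two range trees. The first holds the point $(\pos_u(e_x),\,\delta_{uv}(x))$, with weight $d(u,x)$, for every vertex $x$. The second holds the point $(\pos_u(xy),\,\delta_{uv}(x),\,\delta_{uv}(y))$ for both arcs $xy$ of every original edge. This takes $\Ot(rb^2)$ time and does not depend on $\omega$.

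\hd{Query.}
Consider a sector of $u$ with rival $v$. As a cyclic interval, it consists of at most two ranges of positions.

By Lemma~\ref{lem:rival}, a vertex $x$ with $e_x$ in the sector belongs to $\Vor(u)$ exactly when $v$ does not beat $u$ at $x$. So at most two box queries in the first tree find the farthest such vertex. While building the diagram we do this for every sector, in $\Ot(|S'|)$ total time, and record the maximum for each site. This gives (ii).

An arc $xy$ in the sector is an exit of $u$ exactly when $v$ beats $u$ at $y$ but not at $x$. Indeed, an exit has $x\in\Vor(u)$ and $y\in\Vor(v)$ with $v\ne u$. Conversely, the condition implies $y\notin\Vor(u)$, and by Lemma~\ref{lem:rival} it implies $x\in\Vor(u)$. So at most two box queries in the second tree list the original exits in the sector. While building the diagram we record, for each site, the sectors that have an original exit. Querying only these sectors reports each boundary edge once, in $\Ot(1)$ time per edge. This gives (i) and completes the proof of Theorem~\ref{thm:main}.\qed

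\hd{The dual diagram.}
In~\cite{GKMSW} the diagram is stored as a plane map, formed by the duals of the boundary edges with vertices of degree two suppressed. The theorem does not prescribe this format, but it can be extracted from ours. Let the input be strongly connected, so that the trees $T_u$ use only original edges.

Take two successive original exits $e,e'$ of a run with wedge $W$ and label $B$. Cutting the sphere along $T$ gives a polygon in which both join $W$ to $B$. The region between them is bounded by $e$, $e'$ and tree edges of the two cells. It contains no other original boundary edge, since such an edge would give an exit of the same run between $e$ and $e'$. Every face meets boundary edges an even number of times, so the input face next to $e$ in this region has exactly the two boundary edges $e$ and $e'$.

Thus the original exits of a run form a dual path, possibly closed, whose inner vertices have degree two in the diagram. Its first and last edges are found by bisection with emptiness queries. The paths from the sectors of each site $u$ with rivals $v>u$ cover every boundary edge exactly once. Sorting their ends around the input faces, and suppressing the remaining vertices of degree two, gives the map in $\Ot(|S'|)$ time.

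\end{document}
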